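\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\Lg}{\mathcal L}
\newcommand{\ren}{d_{\rm ren}}
\newcommand{\red}{d_{\rm red}}

\begin{document}
\title{Minimax Randomization under Balance Constraints\\ in Multi-Arm Clinical Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keeping the arms of a clinical trial balanced makes future assignments predictable, which invites selection bias. This article solves the minimax design problem of Blackwell and Hodges for any number of arms under a maximum tolerated imbalance, and more generally under any constraint that is closed under coordinatewise maxima. At every sample size, the expected number of correct guesses is uniquely minimized by randomizing uniformly among the arms that the constraint leaves open. A weighted version covers unequal allocation. If the recruiter may instead guess a set of arms, we show that under equal allocation a different design is minimax: draw an arm at random and, if it is closed, assign a least-filled arm. We also determine the price of balance. With $k$ arms and tolerance $b$, the minimax advantage in guessing a set is $(k-1)/(2kb)$ per patient in the long run. The minimax rate of correct guesses is about $\theta/(1-e^{-\theta})$ times that of simple randomization, where $\theta=(\log k)/b$, and the excess over one is obtained with vanishing relative error as $k\to\infty$, uniformly in $b$.
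\end{abstract}

\noindent\textsf{{\bf Keywords}: Big stick design; Blackwell--Hodges model; Maximum tolerated imbalance; Multiple treatment arms; Selection bias; Unequal allocation}

\section{Introduction}

A randomization procedure should keep the treatment arms close to their target sizes, and it should keep the next assignment hard to predict. These aims conflict, as regulatory guidance on block sizes recognizes \citep{ich}. In an unmasked trial, a recruiter who anticipates the next assignment can choose which patient to enroll and so bias the comparison of treatments.

\citet{bh} formulated the conflict as a game in which the recruiter sees all past assignments and guesses the next one. For two arms with equal fixed totals, they proved that the truncated binomial design is minimax. \citet{stigler} and \citet{efron} studied other designs and other forms of the game. With more arms and fixed totals, the game is that of guessing cards with complete feedback \citep{dg,os}.

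Fixed totals do not control imbalance during recruitment. Many procedures therefore impose a \emph{maximum tolerated imbalance} (MTI) at all times. Examples are permuted blocks, the big stick design \citep{sw}, the maximal procedure \citep{bik}, and the block urn design \citep{zw}. For two arms these procedures have been compared in detail, and the big stick design is recognized as giving the fewest correct guesses \citep{bba}. With three or more arms or unequal allocation, particular procedures have been proposed and compared numerically \citep{kt,rs}. To our knowledge, neither a minimax design nor the minimax predictability has been known in this setting. Even the right analog of the big stick is unclear. When one arm reaches the limit, its probability could be shared among the other arms or given to the arm that lags most. One could also favor lagging arms before the limit is reached.

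We settle this problem with finite-sample optimality theorems that compare against all designs satisfying the constraint. Sharing the probability is minimax when the recruiter guesses one arm. Giving it to the lagging arm is minimax when the recruiter guesses a set of arms. In neither game does it help to intervene before the limit is reached. We then obtain the long-run values of the two games. They show that the tolerance must grow like $\log k$ to keep single guesses within a fixed factor of chance, whereas a bounded tolerance controls the advantage in guessing sets.

The first result contains the theorem of \citet{bh} and its extension to $k$ arms with fixed totals. We recall that this extension has also been obtained in recent work on card guessing against an adaptive dealer, and we claim no novelty for it. Our proofs use several standard tools: embedding a sequence of draws in independent Poisson processes \citep{holst}, monotone coupling \citep{liggett}, the monotonicity of event systems with antimatroid structure \citep{gy}, exchange arguments like those for joining the shortest queue \citep{winston}, and the exponential potential of balanced allocation \citep{ptw}. All proofs are given in full in the Appendix.

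\section{Setup, Designs, and Assumptions}

Consider a trial with $n$ patients and $k\ge2$ arms with target proportions $\pi_a>0$. Let $A_t$ be the arm of patient $t$, let $e_a$ be the $a$th unit vector, and let $N_t=e_{A_1}+\dots+e_{A_t}$, with $N_0=0$. For a vector $x$ of counts, write $|x|=\sum_ax_a$ and $\bar x=|x|/k$.

A balance constraint is a set $\F\subset\{0,1,2,\dots\}^k$. At $x\in\F$, arm $a$ is \emph{open} if $x+e_a\in\F$ and \emph{closed} otherwise. Let $O(x)$ be the set of open arms. A \emph{design} $d$ is any distribution of $(A_1,\dots,A_n)$ under which $N_t\in\F$ for all $t$. It may depend on the whole history and use hidden randomness, such as random block sizes. Write
\[
p_{t,a}=P(A_t=a\mid A_1,\dots,A_{t-1}).
\]

We consider two measures of predictability. In the first, the recruiter names one arm and earns $w_a>0$ for correctly naming arm $a$. The largest expected score is
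\begin{equation}\label{G}
G_n(d)=\sum_{t=1}^nE\Big(\max_aw_ap_{t,a}\Big).
\end{equation}
With $w_a=1$, this is the criterion of \citet{bh}. Under unequal allocation, a natural choice is $w_a=1/\pi_a$, for which all guesses are equally valuable under simple randomization. In the second, the recruiter names a set $S$ of arms and is credited with the excess over chance. The largest expected score is
\begin{equation}\label{D}
D_n(d)=\sum_{t=1}^nE\Big\{\max_S\sum_{a\in S}(p_{t,a}-\pi_a)\Big\}
=\frac12\sum_{t=1}^nE\Big(\sum_a|p_{t,a}-\pi_a|\Big).
\end{equation}
For two arms with equal allocation and $w_a=1$, we have $D_n=G_n-n/2$. With more arms the two criteria differ.

\begin{assumption}[Feasibility]\label{a1}
$0\in\F$, and $O(x)$ is nonempty for every $x\in\F$ with $|x|<n$.
\end{assumption}

\begin{assumption}[Closure under maxima]\label{a2}
If $x,y\in\F$, then their coordinatewise maximum $x\vee y$ is in $\F$.
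\end{assumption}

Assumption \ref{a2} is preserved under intersections. It holds whenever $\F=\{x:x_a\le f_a(x)\text{ for all }a\}$ with each $f_a$ coordinatewise nondecreasing. For the criterion $D_n$ we use a symmetric special case.

\begin{assumption}[Symmetric ceiling]\label{a3}
$\pi_a=1/k$ for all $a$, and $\F=\{x:\max_ax_a\le\psi(\min_ax_a,|x|)\}$ for a function $\psi$ that is nondecreasing in both arguments.
\end{assumption}

\begin{example}
For an integer $b\ge1$, the MTI constraint is
\begin{equation}\label{mti}
\max_ax_a-\min_ax_a\le b .
\end{equation}
Under equal allocation it satisfies Assumptions \ref{a1}--\ref{a3}. This remains true if $b$ is a nondecreasing function of $|x|$, or if $n=km$ and we also require $x_a\le m$, so that the trial ends in exact balance. Exact balance after every $kb$ patients is the case $\psi(u,t)=b(\lfloor u/b\rfloor+1)$.
\end{example}

\begin{example}
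Under unequal allocation, let $z_a(x)=(x_a+1/2)/\pi_a$ and $s=\max_a\pi_a^{-1}$. For $B\ge s$, consider
\begin{equation}\label{wmti}
\max_az_a(x)-\min_az_a(x)\le B .
\end{equation}
An arm minimizing $z_a(x)$ is always open, and Assumptions \ref{a1}--\ref{a2} hold. Under equal allocation, \eqref{wmti} with $B=kb$ is \eqref{mti}. Fixed unequal totals, $x_a\le m_a$ with $\sum_am_a=n$, also satisfy Assumptions \ref{a1}--\ref{a2}.
\end{example}

We study two designs. Put $\lambda_a=1/w_a$ and $\Lambda(x)=\sum_{a\in O(x)}\lambda_a$. At counts $x$, the \emph{renormalized design} $\ren$ assigns each open arm $a$ with probability $\lambda_a/\Lambda(x)$. The \emph{redirected design} $\red$ draws an arm from $\pi$ and assigns it if it is open. Otherwise it assigns an arm minimizing $z_a(x)$, with ties broken uniformly. Under equal allocation this is a least-filled arm. For two equally weighted arms under \eqref{mti}, both designs are the big stick design.

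\section{Finite-Sample Results}

\subsection{Guessing a Single Arm}

Give each arm $a$ an independent Poisson clock of rate $\lambda_a$. Starting from $x\in\F$, whenever a clock rings, increase the count of its arm if that arm is open, and otherwise do nothing. Call the resulting process $X(\cdot)$. Its successive jumps follow $\ren$. Let $T_n$ be the first time that $|X|=n$, and let $V(x)$ be the mean of $T_n$ when $X(0)=x$.

\begin{theorem}[Minimaxity of the renormalized design]\label{t1}
Suppose that Assumptions \ref{a1}--\ref{a2} hold.

\noindent (i) Every design $d$ satisfies
\[
G_n(d)\ge G_n(\ren)=V(0),
\]
with equality only for $d=\ren$.

\noindent (ii) For $x\in\F$ with $|x|<n$, the numbers
\begin{equation}\label{q}
q_a(x)=\lambda_a\{V(x)-V(x+e_a)\},\qquad a\in O(x),
\end{equation}
are positive and sum to one. A recruiter who guesses $a$ with probability $q_a(N_{t-1})$ at each step $t$ has expected score exactly $V(0)$ against every assignment sequence allowed by $\F$.
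\end{theorem}

Part (ii) shows that keeping the design secret cannot reduce the score below $V(0)$, because the rule \eqref{q} uses only the constraint, the weights and $n$. The probabilities in $\ren$ do not involve $n$. Hence, for a given $\F$, the same design is minimax at every sample size.

With $w_a=1$ and fixed totals $m_a$, the value $V(0)$ is the expected maximum of independent gamma variables with shapes $m_a$. For two arms with $m_1=m_2=m$, this is $m+m\binom{2m}{m}4^{-m}$, the value found by \citet{bh}.

\begin{remark}
Assumption \ref{a2} cannot simply be dropped. Take $k=2$, $n=5$, $w_a=1$, and $\F=\{x:x_2\ne1\}\cup\{(0,1)\}$. Then $G_5(\ren)=15/4$. The design that assigns arm 2 first and then follows $\ren$ has $G_5=7/2$.
\end{remark}

\subsection{Guessing a Set of Arms}

\begin{theorem}[Minimaxity of the redirected design]\label{t2}
Suppose that Assumptions \ref{a1} and \ref{a3} hold. Then $D_n(d)\ge D_n(\red)$ for every design $d$. The minimum equals the expected number of draws that $\red$ redirects.
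\end{theorem}

Both theorems extend to stratified trials. The competing designs may then coordinate assignments across strata in any way.

\begin{corollary}[Stratified trials]\label{c1}
Fix the sequence of patients' strata, and give each stratum its own constraint on its own counts. If every stratum satisfies the assumptions of Theorem \ref{t1}, then running $\ren$ independently within strata minimizes $G_n$ over all designs that respect these constraints. Under the assumptions of Theorem \ref{t2}, the same holds for $\red$ and $D_n$.
\end{corollary}

\section{The Price of a Maximum Tolerated Imbalance}

We now evaluate the minimax values, beginning with $D_n$.

\begin{theorem}[Minimax advantage in guessing a set]\label{t3}
\noindent (i) Under equal allocation and \eqref{mti},
\[
\frac{n(k-1)}{2kb}-\frac{kb}{8}\le\min_dD_n(d)=D_n(\red)\le\frac{n(k-1)}{2kb}.
\]
(ii) Under any allocation and \eqref{wmti} with $B>s$,
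\[
\frac{n(k-1)}{2B}-\frac B3\le\min_dD_n(d)\le D_n(\red)\le\frac{n(k-1)}{2(B-s)}.
\]
\end{theorem}

Thus the long-run minimax advantage under equal allocation is exactly $(k-1)/(2kb)$ per patient. Under unequal allocation, $\red$ is within a factor $B/(B-s)$ of the long-run optimum.

For single guesses, take $w_a=1$ and the constraint \eqref{mti}. Simple randomization gives $n/k$ correct guesses on average, so we define
\[
\rho(k,b)=\lim_{n\to\infty}\frac kn\min_dG_n(d),
\qquad
h(\theta)=\frac{\theta}{1-e^{-\theta}}-1 .
\]

\begin{theorem}[Minimax rate of correct guesses]\label{t4}
The limit $\rho(k,b)$ exists.

\noindent (i) For all $k\ge2$ and $b\ge1$,
\[
\frac1{2b}\le\rho(k,b)-1\le\frac{k-1}{2b}.
\]
(ii) As $k\to\infty$, uniformly over all integers $b\ge1$,
\[
\rho(k,b)-1=h\Big(\frac{\log k}{b}\Big)\Big[1+O\big\{(\log k)^{-1/2}\big\}\Big].
\]
\end{theorem}

For large $k$, the excess $\rho-1$ is therefore about $(\log k)/b$ when $b\ll\log k$, and about $(\log k)/(2b)$ when $b\gg\log k$. For fixed $\epsilon>0$, the smallest tolerance that keeps correct guesses within a factor $1+\epsilon$ of chance is asymptotic to $(\log k)/h^{-1}(\epsilon)$.

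Theorem \ref{t1} also gives the cost of returning to exact balance after every $kb$ patients. For the best such design, the corresponding ratio is $b^{-1}E(\max_a\Gamma_a)$, where $\Gamma_1,\dots,\Gamma_k$ are independent gamma variables with shape $b$. For fixed $k$, the central limit theorem shows that this ratio exceeds one by an amount of order $b^{-1/2}$. The excess in Theorem \ref{t4}(i) is of order $b^{-1}$, although the largest possible imbalance is $b$ in both cases.

\section{A Numerical Illustration}

We compare three designs for $k=3$, $b=2$ and equal allocation. All values are exact.

Record the counts in decreasing order after subtracting their minimum. For $t\equiv0,1,2\pmod3$, the possible states are respectively $(000,210)$, $(100,220)$ and $(110,200)$. Their limiting probabilities are $(5,14)/19$, $(12,7)/19$ and $(15,4)/19$ under $\ren$. They are $(1,3)/4$, $(3,1)/4$ and $(3,1)/4$ under $\red$. For permuted blocks of size six, the six summands of \eqref{G} are $1/3$, $2/5$, $1/2$, $8/15$, $3/5$, $1$, and those of \eqref{D} are $0$, $2/15$, $1/5$, $1/5$, $2/5$, $2/3$.

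\begin{table}[ht]
\centering
\caption{Long-run predictability per patient with three arms and tolerance two. Simple randomization, which violates the constraint, gives $1/3$ and $0$.}\label{tab}
\begin{tabular}{lcc}
\toprule
Design & $\lim G_n/n$ & $\lim D_n/n$\\
\midrule
Permuted blocks of size six & $101/180=0.561$ & $4/15=0.267$\\
Renormalized & $80/171=0.468$ & $32/171=0.187$\\
Redirected & $35/72=0.486$ & $1/6=0.167$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab} shows that $\ren$ removes 41\% of the excess correct guesses allowed by permuted blocks. It also shows that $\ren$ is not minimax for $D_n$. By the uniqueness in Theorem \ref{t1}, no design is minimax for both criteria here once $n$ is large.

\section{Conclusion and Recommendation}

When an unmasked multi-arm trial must respect an imbalance limit, we recommend leaving the allocation probabilities unchanged until an arm closes. The renormalized design should be used if the concern is anticipation of one particular arm, and the redirected design if the concern is anticipation of a group of arms. Both need only the current counts, and both can be run within strata.

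Some questions remain outside our results. Under unequal allocation, we have not required $P(A_t=a)=\pi_a$ at every step, a property emphasized by \citet{kt}, and our designs need not have it. In that setting the optimality of $\red$ is proved only up to the factor in Theorem \ref{t3}(ii). Two-sided limits on $x_a-\pi_a|x|$ need not satisfy Assumption \ref{a2}. Finally, for fixed $k\ge3$, Theorem \ref{t4}(i) determines the order of $\rho(k,b)-1$ as $b\to\infty$ but not its constant.

\appendix

\section{Guessing a Single Arm}

\subsection{Helper Lemma for the Poisson Embedding}

\begin{lemma}\label{l1}
Under Assumptions \ref{a1}--\ref{a2}, $0\le V(x+e_a)<V(x)<\infty$ for all $x\in\F$ with $|x|<n$ and all $a\in O(x)$.
\end{lemma}

\begin{proof}
Before time $T_n$, the process jumps at rate at least $\min_a\lambda_a$, so $V$ is finite. Run $X$ from $x$ and $Y$ from $x+e_a$ with the same clocks. We claim that $X\le Y$ coordinatewise at all times.

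Suppose that $X\le Y$ just before clock $c$ rings. The order is clearly preserved if $c$ is closed for $X$ or if $X_c<Y_c$. In the remaining case, $X+e_c\in\F$ and $X_c=Y_c$. Then
\[
Y+e_c=Y\vee(X+e_c)\in\F
\]
by Assumption \ref{a2}, so both processes move. This proves the claim, and $Y$ reaches total $n$ no later than $X$.

By Assumption \ref{a1}, there is a path in $\F$ from $x+e_a$ to total $n$. It has $n-|x|-1$ steps. With positive probability, the first $n-|x|-1$ rings follow this path. On that event $Y$ has total $n$ after these rings, while $X$ has total at most $n-1$. The inequality between the means is therefore strict.
\end{proof}

\subsection{Minimaxity: Proof of Theorem \ref{t1}}

At $x$, the time to the next jump has mean $1/\Lambda(x)$. Conditioning on that jump gives, for $|x|<n$,
\begin{equation}\label{rec}
V(x)=\frac1{\Lambda(x)}+\sum_{a\in O(x)}\frac{\lambda_a}{\Lambda(x)}V(x+e_a),
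\end{equation}
and $V(x)=0$ for $|x|=n$. Under $\ren$, we have $w_ap_{t,a}=1/\Lambda(N_{t-1})$ for every open arm. Iterating \eqref{rec} therefore yields $G_n(\ren)=V(0)$.

Multiplying \eqref{rec} by $\Lambda(x)$ shows that the numbers in \eqref{q} sum to one. They are positive by Lemma \ref{l1}. Against any allowed sequence $A_1,\dots,A_n$, the rule \eqref{q} has expected score
\[
\sum_{t=1}^nw_{A_t}q_{A_t}(N_{t-1})=\sum_{t=1}^n\{V(N_{t-1})-V(N_t)\}=V(0).
\]
This proves (ii). Taking expectations under an arbitrary design $d$ gives
\[
G_n(d)-V(0)=\sum_{t=1}^nE\Big[\sum_{a\in O(N_{t-1})}q_a(N_{t-1})\Big\{\max_cw_cp_{t,c}-w_ap_{t,a}\Big\}\Big]\ge0 .
\]
Since all $q_a$ are positive, equality forces $w_ap_{t,a}$ to be constant over the open arms after every history of positive probability. That is, $d=\ren$. This proves (i). \qed

\section{Guessing a Set of Arms}

\subsection{Helper Lemma on Transfers}

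Throughout this subsection, Assumptions \ref{a1} and \ref{a3} hold. The form of $\F$ gives two facts.
\begin{itemize}
\item[(F1)] If $x\in\F$ and $x_i>x_j$, then $x-e_i+e_j\in\F$. The transfer does not raise the maximum, lower the minimum, or change the total.
\item[(F2)] If $x\in\F$ and $x_a<\max_cx_c$, then $a$ is open. Adding $e_a$ leaves the maximum unchanged and does not lower $\psi$.
\end{itemize}
For $|x|<n$, every least-filled arm is open. This follows from (F2) if the counts are not all equal, and from symmetry and Assumption \ref{a1} otherwise.

For $x\in\F$, define $W(x)=0$ if $|x|=n$, and
\begin{equation}\label{W}
W(x)=\frac1k\sum_{u=1}^k\ \min_{a\in O(x)}\{I(a\ne u)+W(x+e_a)\}\qquad\text{if }|x|<n .
\end{equation}
The function $W$ is invariant under permutations of the arms.

\begin{lemma}\label{l2}
If $x\in\F$, $|x|\le n$ and $x_i>x_j$, then $0\le W(x)-W(x-e_i+e_j)\le1$.
\end{lemma}

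\begin{proof}
We use backward induction on $|x|$. The case $|x|=n$ is trivial. Suppose that the lemma holds at total $t+1$. Then, for any $y\in\F$ with $|y|=t$ and any $a,c\in O(y)$,
\begin{equation}\label{step}
y_a\ge y_c\quad\Longrightarrow\quad0\le W(y+e_a)-W(y+e_c)\le1 .
\end{equation}
Indeed, for $a\ne c$, the vector $y+e_c$ is obtained from $y+e_a$ by a transfer from a larger to a smaller count.

Now let $|x|=t$ and $y=x-e_i+e_j$. If $x_i=x_j+1$, then $y$ is a permutation of $x$ and there is nothing to prove. Assume that $x_i\ge x_j+2$. For every $a\in O(x)$, the $i$th count of $x+e_a$ exceeds its $j$th count. By (F1) and the induction hypothesis,
\begin{equation}\label{same}
a\in O(y)\quad\text{and}\quad0\le W(x+e_a)-W(y+e_a)\le1 .
\end{equation}
Comparing the minima in \eqref{W} gives $W(y)\le W(x)$.

For the upper bound, fix $u$ and let $a$ attain the minimum in \eqref{W} at $y$. If $a\in O(x)$, then by \eqref{same} the choice $a$ at $x$ costs at most one more than it does at $y$. If $a\notin O(x)$, then $x_a=\max_cx_c$ by (F2), and hence $y_a\ge y_i$. Also by (F2), $j\in O(x)$. Since $x+e_j=y+e_i$, we have $i\in O(y)$, and \eqref{step} gives
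\[
I(j\ne u)+W(x+e_j)\le1+W(y+e_i)\le1+W(y+e_a).
\]
In both cases the minimum at $x$ exceeds the minimum at $y$ by at most one. Averaging over $u$ completes the induction.
\end{proof}

\subsection{Minimaxity: Proof of Theorem \ref{t2} and Corollary \ref{c1}}

By Lemma \ref{l2}, \eqref{step} holds at every total below $n$. Consequently the minimum in \eqref{W} is attained at $a=u$ if $u$ is open, and at any least-filled arm if $u$ is closed. These are the choices made by $\red$, so $W(0)$ is its expected number of redirected draws. Under $\red$, every open arm has probability at least $1/k$. Thus $\frac12\sum_a|p_{t,a}-1/k|$ is the conditional probability of a redirection, and $D_n(\red)=W(0)$.

Consider any design and any history with counts $x=N_{t-1}$. Couple $A\sim p_t$ with a uniformly distributed arm $U$ so that $P(A\ne U)=\frac12\sum_a|p_{t,a}-1/k|$. By \eqref{W},
\begin{equation}\label{bell}
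\frac12\sum_a\Big|p_{t,a}-\frac1k\Big|+\sum_{a\in O(x)}p_{t,a}W(x+e_a)=E\{I(A\ne U)+W(x+e_A)\}\ge W(x).
\end{equation}
Taking expectations and summing over $t$ gives $D_n(d)\ge W(0)$, which proves Theorem \ref{t2}.

For Corollary \ref{c1}, define $V$ and $W$ for each stratum using its own constraint and sample size. At each step, apply \eqref{q} or \eqref{bell} to the stratum of the current patient. Neither argument restricts how $p_t$ depends on the history, and the sums telescope within each stratum. The lower bounds are the sums of the stratum values, and the stratified designs attain them. \qed

\section{Long-Run Predictability}

\subsection{A Quadratic Identity: Proof of Theorem \ref{t3}}

Let
\[
Q(x)=\sum_a\pi_a\Big(\frac{x_a}{\pi_a}-|x|\Big)^2=\sum_a\frac{x_a^2}{\pi_a}-|x|^2 .
\]
Then $Q(x+e_a)-Q(x)=2z_a(x)-2|x|-1$. Since $\sum_a\pi_az_a(x)=|x|+k/2$, every design satisfies
\begin{equation}\label{quad}
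E\,Q(N_n)=n(k-1)+2\sum_{t=1}^nE\Big\{\sum_a(p_{t,a}-\pi_a)z_a(N_{t-1})\Big\}.
\end{equation}

(i) Under equal allocation and \eqref{mti}, an arm $u$ is closed exactly when $x_u=\min_ax_a+b$. Each redirection therefore lowers the assigned value of $z$ by exactly $kb$. For $\red$, \eqref{quad} becomes
\[
E\,Q(N_n)=n(k-1)-2kb\,D_n(\red).
\]
Here $Q$ is the variance of a distribution with range at most $kb$, so $0\le Q\le k^2b^2/4$. Together with Theorem \ref{t2}, this proves (i).

(ii) Under \eqref{wmti}, the values $z_a$ have range at most $B$, so
\[
\sum_a(p_{t,a}-\pi_a)z_a\ge-\frac B2\sum_a|p_{t,a}-\pi_a| .
\]
The values $x_a/\pi_a$ have range at most $B+s/2\le3B/2$, so $Q\le9B^2/16$. Hence \eqref{quad} gives $2B\,D_n(d)\ge n(k-1)-9B^2/16$, which implies the lower bound.

If $u$ is closed, then $z_u(x)+1/\pi_u>\min_az_a(x)+B$. Each redirection thus lowers the assigned value of $z$ by at least $B-s$. As before, $D_n(\red)$ is the expected number of redirections, and \eqref{quad} gives
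\[
0\le E\,Q(N_n)\le n(k-1)-2(B-s)D_n(\red).
\]
This is the upper bound. \qed

\subsection{The Stationary Process: Proof of Theorem \ref{t4} (i)}

All clocks now have rate one, and the generator of $X$ is
\[
\Lg f(x)=\sum_{a\in O(x)}\{f(x+e_a)-f(x)\}.
\]
Call $f$ \emph{invariant} if it is unchanged when the same integer is added to all counts. Modulo such shifts, $X$ is a Markov chain with finitely many states. From every state, the balanced state can be reached by repeatedly increasing a least-filled arm. The chain therefore has a unique stationary law. Write $E_*$ for expectation under this law, so that $E_*\Lg f=0$ for every invariant $f$.

Let $C(x)$ be the set of closed arms, and put $v=E_*|O(X)|/k$. Then $E_*|C(X)|=k(1-v)$ and $E_*\Lg\bar x=v$. By the ergodic theorem, $|X(\tau)|/\tau\to kv$ almost surely, and so $T_n/n\to1/(kv)$. The variables $T_n/n$ are uniformly integrable, because $T_n$ is stochastically smaller than a sum of $n$ independent unit exponentials. By Theorem \ref{t1}, the limit $\rho(k,b)$ exists and
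\begin{equation}\label{rv}
\rho(k,b)-1=\frac{1-v}{v}.
\end{equation}

Under equal allocation, $Q$ is invariant and $Q(x+e_a)-Q(x)=2k(x_a-\bar x)+k-1$. Since $\sum_a(x_a-\bar x)=0$, the identity $E_*\Lg Q=0$ reads
\[
(k-1)v=2E_*\sum_{a\in C(X)}(X_a-\bar X).
\]
A closed arm has the largest count, which exceeds the smallest by exactly $b$. It follows that $b/k\le x_a-\bar x\le b(k-1)/k$ for $a\in C(x)$. Therefore
\[
2b(1-v)\le(k-1)v\le2b(k-1)(1-v),
\]
and (i) follows from \eqref{rv}. \qed

\subsection{Many Arms: Proof of Theorem \ref{t4} (ii)}

Put $L=\log k$ and $\theta=L/b$, and take $k$ large. All error terms below are uniform in $b\ge1$.

\emph{Upper bound.} Let $\eta=(L+\log L)/b$, $\Psi(x)=\sum_ae^{-\eta x_a}$ and $\omega_a=e^{-\eta x_a}/\Psi(x)$. A closed arm has $\omega_a\le e^{-\eta b}=1/(kL)$. Using $\log(1-u)\le-u$,
\[
\Lg\log\Psi(x)=\sum_{a\in O(x)}\log\{1-(1-e^{-\eta})\omega_a\}
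\le-(1-e^{-\eta})\Big\{1-\frac{|C(x)|}{kL}\Big\}.
\]
The function $\log\Psi(x)+\eta\bar x$ is invariant, so the left side has stationary mean $-\eta v$. Hence
\[
\eta v\ge(1-e^{-\eta})\Big(1-\frac{1-v}{L}\Big).
\]
Dividing by $v(1-e^{-\eta})$ and using \eqref{rv} gives $(\rho-1)(1-1/L)\le h(\eta)$.

The formula $h(u)=u+u/(e^u-1)-1$ shows that $h'\le1$. The formula $h(u)=u/2+(u/2)\coth(u/2)-1$ shows that $h(u)\ge u/2$. Thus
\[
h(\eta)\le h(\theta)+\theta\,\frac{\log L}{L}\le h(\theta)\Big(1+\frac{2\log L}{L}\Big),
\]
and $\rho-1\le h(\theta)\{1+O(L^{-1}\log L)\}$.

\emph{Lower bound.} Start the process in its stationary law. Let $R_a$ be the number of rings of clock $a$ up to time $\tau$. These are independent Poisson variables with mean $\tau$. For every $c$,
\[
\min_aX_a(\tau)\le X_c(0)+R_c\le\min_aX_a(0)+b+R_c .
\]
Since $\min_ax_a-\bar x$ is invariant, the minimum count grows by $v\tau$ in expectation. Consequently
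\begin{equation}\label{vb}
v\tau\le b+E\min_aR_a .
\end{equation}

We choose
\[
J=1-e^{-\theta}-\theta e^{-\theta},\qquad L'=L-4\sqrt L,\qquad\tau=L'/J,\qquad\mu=\tau e^{-\theta}.
\]
Because $J\ge\theta^2e^{-\theta}/2$,
\begin{equation}\label{mu}
\sqrt\mu\le\frac{\sqrt{2L}}{\theta}=b\sqrt{2/L},
\qquad
\tau-\mu=L'\Big(1+\frac{\theta e^{-\theta}}{J}\Big)\le L+2b .
\end{equation}
The ratio of the Poisson$(\tau)$ to the Poisson$(\mu)$ mass function at $j$ is $\exp\{\theta(j-\mu)-L'\}$. By Chebyshev's inequality, the Poisson$(\mu)$ law gives mass at least $3/4$ to $|j-\mu|\le2\sqrt\mu$. With $r=\mu+2\sqrt\mu$, it follows that
\[
P(R_1\le r)\ge\tfrac34\exp\big(-L'-2\sqrt{2L}\big)\ge\frac{3}{4k}\,e^{\sqrt L}.
\]
By \eqref{mu}, $E(R_1-r)_+\le\tau-\mu+\sqrt\tau\le7Lb$. Independence of the clocks now gives
\[
E\min_aR_a\le r+E(R_1-r)_+\,P(R_1>r)^{k-1}
\le\mu+2b\sqrt{2/L}+7Lb\exp\big(-\tfrac38e^{\sqrt L}\big).
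\]
The right side is $\mu+b\,O(L^{-1/2})$. Substituting into \eqref{vb}, we obtain a positive $\delta=O(L^{-1/2})$, not depending on $b$, such that
\[
v\le e^{-\theta}+(1+\delta)\frac J\theta=\gamma+\delta\,\frac J\theta,
\qquad\text{where }\gamma=\frac{1-e^{-\theta}}{\theta}.
\]
The number $\gamma$ is the mean of the convex function $e^{-u}$ over $[0,\theta]$, so $2\gamma\le1+e^{-\theta}$. Hence $J/\theta=\gamma-e^{-\theta}\le\min(\gamma,1-\gamma)$. This gives $v\le(1+\delta)\gamma$ and $1-v\ge(1-\delta)(1-\gamma)$. Finally, by \eqref{rv},
\[
\rho-1\ge\frac{1-\delta}{1+\delta}\cdot\frac{1-\gamma}{\gamma}=\frac{1-\delta}{1+\delta}\,h(\theta),
\]
which completes the proof. \qed

\end{document}
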